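\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[Residual freeness of pure braid groups]{A short proof that pure braid groups are not residually free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof, a few lines long, of the theorem of Cohen, Falk, and Randell that the pure braid group $P_n$ is not residually free for $n\ge 4$. The proof applies equally to all subgroups of finite index. We also give a short computation of the corank of $P_n$.
\end{abstract}

\maketitle

\section{Introduction}

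A group is residually free if the kernels of its homomorphisms to free groups have trivial intersection. The pure braid groups $P_2\cong\Z$ and $P_3\cong\Z\times F_2$ have this property, and Cohen, Falk, and Randell \cite{CFR12} proved that $P_n$ does not for $n\ge 4$. In this note, we deduce their theorem from three commutation relations. We exhibit pure braids $a,x,y,z$, the last three freely generating a free group, such that $a$ commutes with $y$ and $z$, and $ay$ commutes with $x$. A homomorphism to a free group then kills $[y,x]$ if it kills $a$, and kills $[y,z]$ if it does not. So it always kills the nontrivial braid $[[y,x],[y,z]]$.

The proof in \cite{CFR12} classifies the epimorphisms from $P_n$ to nonabelian free groups, using the first resonance variety of the braid arrangement. It then uses generators of $\operatorname{Aut}(P_n)$ to show that a double commutator, similar in shape to the one above, lies in every kernel. Chen \cite{Che20} later obtained the classification, for all torsion-free hyperbolic targets, by a case analysis based on lantern relations and centralizers. For $n\ge 5$, an argument of L.~Paris, recorded by Marin \cite[Proposition~1.1]{Mar11}, combines the Tits conjecture for $B_5$ with a theorem of B.~Baumslag \cite{Bau67} on free products. The idea of asking whether an element with nonabelian centralizer survives goes back at least to Baumslag, and is also used by Chen; see Remark~\ref{rem:earlier}.

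The proof given here needs no classification of homomorphisms, cohomology, automorphism groups, or right-angled Artin subgroups. It occupies Proposition~\ref{prop:four} and Theorem~\ref{thm:main}, and quotes only two textbook facts, recalled in Section~\ref{sec:prelim}. Section~\ref{sec:corank} is independent of it. There we recover the other result announced in the abstract of \cite{CFR12}, that $P_n$ has corank $2$ for $n\ge 3$.

\section{Braid groups and free groups}\label{sec:prelim}

The braid group $B_n$ is generated by $\sigma_1,\dots,\sigma_{n-1}$, subject to the relations $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$ and, for $|i-j|\ge 2$, $\sigma_i\sigma_j=\sigma_j\sigma_i$. The pure braid group $P_n$ is the kernel of the map to the symmetric group sending $\sigma_i$ to $(i,i+1)$. It is generated by the braids
\[
A_{i,j}=(\sigma_{j-1}\cdots\sigma_{i+1})\,\sigma_i^2\,(\sigma_{j-1}\cdots\sigma_{i+1})^{-1},\qquad 1\le i<j\le n.
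\]
We write $[g,h]=ghg^{-1}h^{-1}$, and denote the free group of rank $k$ by $F_k$. The two facts we need are the following.
\begin{enumerate}
\item[(A)] The braids $A_{1,n},\dots,A_{n-1,n}$ freely generate a free group; see Artin \cite{Art47} or Birman \cite[Chapter~1]{Bir75}.
\item[(B)] In a free group, the centralizer of a nontrivial element is cyclic; see Lyndon and Schupp \cite[Chapter~I]{LS77}.
\end{enumerate}

For $n\ge 3$, put $\Delta=\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$. Conjugation by $\Delta$ exchanges $\sigma_1$ and $\sigma_2$, so both commute with the full twist on the first three strands,
\begin{equation}\label{eq:twist}
\Delta^2=\sigma_1\Delta\sigma_1\sigma_2=\sigma_1^2\cdot\sigma_2\sigma_1^2\sigma_2=A_{1,2}A_{1,3}A_{2,3}.
\end{equation}

\section{The corank of the pure braid group}\label{sec:corank}

The corank of a group is the largest rank of a free quotient. In this section only, we use one more standard fact. The class of a pure braid in $H_1(P_n;\Z)$ is given by the pairwise linking numbers of its strands. Hence conjugation by braids permutes the classes of the $A_{i,j}$, and realizes every permutation of the indices.

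\begin{theorem}[\cite{CFR12}]\label{thm:corank}
The group $P_n$ has corank $2$ for every $n\ge 3$.
\end{theorem}

\begin{proof}
Forgetting strands maps $P_n$ onto $P_3\cong\Z\times F_2$, so the corank is at least $2$.

Let $f\colon P_n\to F_k$ be an epimorphism, and let $v_{i,j}=v_{j,i}$ be the class of $f(A_{i,j})$ in $H_1(F_k;\Q)=\Q^k$. These vectors span $\Q^k$. By (B), commuting elements of $F_k$ have linearly dependent classes. Now $A_{1,2}$ commutes with $A_{1,2}A_{1,3}A_{2,3}$, and with $A_{3,4}$ if $n\ge 4$. Conjugating these relations by braids and applying $f$, we obtain
\begin{equation}\label{eq:wedge}
v_{i,j}\wedge(v_{i,j}+v_{i,l}+v_{j,l})=0\quad\text{and}\quad v_{i,j}\wedge v_{l,m}=0
\end{equation}
whenever the indices involved are distinct. If $v_{i,j}$ and $v_{i,l}$ are independent, the first equation shows that $v_{i,j}+v_{i,l}+v_{j,l}$ is a multiple of each of them, and so is zero.

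Suppose $k\ge 3$, and choose three independent vectors among the $v_{i,j}$. Regard their index pairs as edges of a complete graph. Any two of these edges meet, by the second equation in \eqref{eq:wedge}, and they do not form a triangle, by the previous paragraph. So the vectors are $v_{i,j}$, $v_{i,l}$, $v_{i,m}$ for some distinct $i,j,l,m$. But then $v_{j,l}=-v_{i,j}-v_{i,l}$ and $v_{i,m}$ are independent, contradicting \eqref{eq:wedge}.
\end{proof}

\begin{remark}
Equations \eqref{eq:wedge} are dual to the condition, used in \cite{CFR12}, that the cup product vanishes on $f^*H^1(F_k;\Q)$. Working with them directly avoids the description of the resonance variety.
\end{remark}

\section{Failure of residual freeness}\label{sec:main}

Let $n\ge 4$, and consider the pure braids
\[
a=\sigma_1^2,\qquad x=\sigma_2^2,\qquad y=\sigma_2\sigma_1^2\sigma_2,\qquad z=\sigma_3^2.
\]

\begin{proposition}\label{prop:four}
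These braids have the following properties.
\begin{enumerate}
\item $a$ commutes with $y$ and $z$, and $ay$ commutes with $x$.
\item $x,y,z$ freely generate a free group.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:twist}, $ay=\Delta^2$ commutes with $a$ and $x$. Since $\sigma_1$ commutes with $\sigma_3$, this gives (1). For (2), put $\gamma=\sigma_{n-1}\cdots\sigma_3$. By the definition of the $A_{i,j}$,
\[
\gamma x\gamma^{-1}=A_{2,n},\qquad \gamma y\gamma^{-1}=A_{1,n}A_{2,n},\qquad \gamma z\gamma^{-1}=A_{3,n}.
\]
By (A), these form a free basis of $\langle A_{1,n},A_{2,n},A_{3,n}\rangle$.
\end{proof}

\begin{theorem}[\cite{CFR12}]\label{thm:main}
The group $P_n$ is not residually free for any $n\ge 4$.
\end{theorem}

\begin{proof}
The pure braid
\[
w=[[y,x],[y,z]]=yxy^{-1}x^{-1}\cdot yzy^{-1}z^{-1}\cdot xyx^{-1}y^{-1}\cdot zyz^{-1}y^{-1}
\]
is a nonempty reduced word in the free basis $x,y,z$, so $w\ne 1$.

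Let $f$ be a homomorphism from $P_n$ to a free group. If $f(a)=1$, then $f(y)=f(ay)$ commutes with $f(x)$, so $f([y,x])=1$. If $f(a)\ne 1$, then $f(y)$ and $f(z)$ lie in the centralizer of $f(a)$, which is abelian by (B), so $f([y,z])=1$. In both cases $f(w)=1$.
\end{proof}

\begin{remark}\label{rem:affine}
Fact (A) serves only to show that $w\neq 1$, and this can also be checked from the braid relations alone. Forgetting strands reduces us to $n=4$. Let $B_4$ act on $\R^2$ on the left by the shears
\[
\sigma_1(u,v)=(u+v,v),\qquad \sigma_2(u,v)=(u,v-u),\qquad \sigma_3(u,v)=(u+v+1,v).
\]
(This is a version of the Burau representation at $-1$.) The braid relations hold: $\sigma_1$ and $\sigma_3$ commute, both $\sigma_1\sigma_2\sigma_1$ and $\sigma_2\sigma_1\sigma_2$ send $(u,v)$ to $(v,-u)$, and both $\sigma_2\sigma_3\sigma_2$ and $\sigma_3\sigma_2\sigma_3$ send it to $(v+1,-u-1)$. In particular, $\Delta^2$ acts as multiplication by $-1$. Hence $[y,z]=[\Delta^2,z]$ acts as translation by $(-4,0)$. On the other hand, $[y,x]=[a^{-1},x]$ acts linearly and sends $(1,0)$ to $(21,-8)$. It therefore does not commute with this translation, and $w\ne 1$.
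\end{remark}

\begin{remark}\label{rem:earlier}
Consecutive terms of the sequence $x,\Delta^2,a,z$ commute, as do the generators of the right-angled Artin group of a path with four vertices. Paris' argument starts from a copy of that group in $P_5$, generated by $\sigma_1^2,\dots,\sigma_4^2$. It finds a subgroup $\Z*(\Z\times F_2)$ there, which is not residually free by \cite{Bau67}. The same right-angled Artin group is known to embed in $B_4$, and even in $P_4$; this follows from Koberda's theorem on powers of Dehn twists \cite{Kob12}, see also Gray and Nyberg-Brodda \cite{GN24}. So those results could be combined to treat $n=4$ as well. The proof above keeps the centralizer argument behind Baumslag's theorem, but applies it directly to a single braid, so that no embedding theorem is required.
\end{remark}

A group is commutative transitive if the centralizer of each nontrivial element is abelian. Free groups and torsion-free hyperbolic groups are examples. This is the only property of the target used in the proof of Theorem~\ref{thm:main}.

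\begin{corollary}
Let $n\ge 4$, and let $G$ be a subgroup of finite index in $P_n$. Some nontrivial element of $G$ is killed by every homomorphism from $G$ to a commutative transitive group. In particular, no group containing $G$ is residually free.
\end{corollary}

\begin{proof}
Choose $m\ge 1$ so that $a^m,x^m,y^m,z^m$ lie in $G$. Since $a^my^m=(ay)^m$, these four elements again have both properties in Proposition~\ref{prop:four}. The proof of Theorem~\ref{thm:main} now applies to $[[y^m,x^m],[y^m,z^m]]$. The last assertion holds because residual freeness passes to subgroups.
\end{proof}

\end{document}
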